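# DIFFERENTIAL CALCULI OF CLASSICAL DIMENSION ON QUANTUM GROUPS.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semisimple groups whose de Rham complex can be deformed to a differential calculus on the standard quantum group, covariant under left translations and under the right translations of the maximal torus. The deformation exists if and only if every simple factor is of type $A$, $C$ or $D$. For these types it is given by one formula, valid for every $q$ that is not a root of unity, which extends the three dimensional calculus of Woronowicz. The invariant forms have the classical dimension in each degree and satisfy Poincaré duality. For transcendental $q$ the Betti numbers are the classical ones. For $B_n$, $n\ge3$, and for the exceptional types there is an obstruction in degree two.

*Mathematics Subject Classification*: 17B37, 58B32, 16T05

&nbsp;

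**1.** The bicovariant differential calculi of Woronowicz [1] were described by Bonechi, Giachetti, Maciocco, Sorace and Tarlini [2] as invariant Hochschild 1-cocycles of the algebra of functions. These authors noticed that all the known calculi on quantum groups are coboundaries, whereas the exterior derivative of a Lie group is not. It is now known that the bicovariant calculi on the standard quantum groups are never deformations of the classical one [3,4,5]. The question behind the subject is therefore left to a weaker form of covariance: can the de Rham complex of a semisimple group $G$ be quantized, as an associative differential algebra, without changing its size?

For $SU_q(2)$ the answer is the left-covariant three dimensional calculus of [6], which is right-covariant only under the maximal torus. The calculi with this symmetry were classified in [7]. Left-covariant calculi of classical dimension in all degrees on $SL_q(n)$ were found by Schmüdgen and Schüler [8], and a variant with a modified Leibniz rule appears in [9]. Among homogeneous spaces, the irreducible flag manifolds have such a complex [10]. The general semiclassical conditions are discussed in [5,11,12]. For the groups outside the series $A$, to our knowledge, neither a left-covariant example nor an obstruction has been found.

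We solve the problem for calculi with the symmetry of the three dimensional one. *A deformation of the de Rham complex exists for the special linear, the symplectic and the even orthogonal groups, and for no other simple group.* The construction uses a parabolic subalgebra with Levi factor $\mathfrak{gl}_n$ and abelian nilradical. We join the tangent vectors of the corresponding flag manifold, taken from [10], to the $n^2$ vector fields of a bicovariant calculus on the Levi factor. The commutation relations then close quadratically, because the nilradical is a tensor of order at most two for $\mathfrak{gl}_n$. For the converse we pass to the dual Poisson group, where a calculus gives coordinates in which the Poisson bracket is quadratic. We show that the diagrams $G_2$, $E_6$ and $B_3$ do not allow such coordinates.

Existence in type $A$ is due to [8], and is recovered here with the same proof as in types $C$ and $D$. The covariance under the torus is a property of our examples and a hypothesis of our obstruction. We do not claim non-existence without it.

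Section 2 fixes the notation. The tangent space is built in Section 3 and the existence theorem is proved in Section 4. Section 5 deals with the semiclassical limit, from which the classification is deduced in Section 6. The last section contains the case of $Sp_q(4)$ and some comments.

&nbsp;

**2.** Let $\mathfrak g$ be a complex semisimple Lie algebra of dimension $N$, with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$, root lattice $Q$ and simply connected group $G$. Short roots have square length 2. Let $\Bbbk$ be a field of characteristic zero and let $q\in\Bbbk^\times$ be different from a root of unity. The quantized enveloping algebra $\mathcal U$ has the usual generators $E_i,F_i,K_\mu$, $\mu\in Q$ [13]. We put $K_i=K_{\alpha_i}$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $\bar E_i=K_iF_i$, so that

$$
\begin{gathered}
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta \bar E_i=\bar E_i\otimes K_i+1\otimes \bar E_i,\\
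q_i^2E_i\bar E_i-\bar E_iE_i=\frac{K_i^2-1}{q_i-q_i^{-1}}.
\end{gathered}\tag{1}
$$

The algebra antiautomorphism $\tau$ that exchanges $E_i$ with $\bar E_i$ and fixes $K_\mu$ preserves $\Delta$. The adjoint action $\mathrm{ad}_X(Y)=S(X_{(1)})YX_{(2)}$ makes $\mathcal U$ a right module algebra over itself and satisfies

$$
\begin{gathered}
\Delta(\mathrm{ad}_XY)=\mathrm{ad}_{X_{(2)}}(Y_{(1)})\otimes S(X_{(1)})Y_{(2)}X_{(3)},\qquad 
\tau(\mathrm{ad}_XY)=\mathrm{ad}_{S^{-1}\tau X}(\tau Y),\\
YX=X_{(1)}\,\mathrm{ad}_{X_{(2)}}(Y),\qquad XY=\mathrm{ad}_{S^{-1}X_{(2)}}(Y)\,X_{(1)} .
\end{gathered}\tag{2}
$$

Let $\mathcal F$ be the Hopf algebra of the matrix elements of the finite dimensional $\mathcal U$-modules of type 1, and write $X\star a=a_{(1)}\langle X,a_{(2)}\rangle$. We recall the description of left-covariant calculi from [1] and [13, Ch. 14]. A finite dimensional right coideal $C\subset\mathcal U$ containing 1 defines a first order calculus with *tangent space* $T=C\cap\ker\epsilon$. If $\chi_i$ is a basis of $T$ and $\omega_i$ is the dual basis, then, summing over repeated indices,

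$$\Delta\chi_i=\chi_j\otimes f_{ji}+1\otimes\chi_i,\qquad da=(\chi_i\star a)\,\omega_i,\qquad \omega_i\,a=(f_{ij}\star a)\,\omega_j .\tag{3}$$

The first equation is the cocycle condition of [2]. Every finite dimensional left-covariant calculus has the form (3) for suitable functionals $\chi_i,f_{ij}$ on $\mathcal F$. The calculus is right-covariant under a quantum subgroup when $T$ is stable under its adjoint action. It is a $*$-calculus when $T$ is stable under the involution.

The universal prolongation of (3) to a differential graded algebra is $\Omega=\mathcal F\otimes\Lambda$. Here $\Lambda$, the algebra of left-invariant forms, is the quadratic algebra on the $\omega_i$ whose space of relations is the annihilator of

$$\mathcal R=\Big\{\sum X\otimes Y\in T\otimes T\ \Big|\ \sum XY\in T\Big\}.\tag{4}$$

Its differential is fixed by $d^2a=0$, that is by

$$\chi_i\chi_j\otimes\omega_i\omega_j+\chi_i\otimes d\omega_i=0 .\tag{5}$$

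For $q=e^\hbar$ we denote by $\mathcal U_\hbar$ and $\mathcal F_\hbar$ the corresponding algebras over $\mathbb C[[\hbar]]$.

(6) **Definition.** A *quantum de Rham complex* of $G$ is a left-covariant differential graded algebra $\mathcal F_\hbar\otimes\Lambda_\hbar$, with $\mathcal F_\hbar$ in degree zero, such that:

*(i)* the algebra $\Lambda_\hbar$ of left-invariant forms is free of finite rank over $\mathbb C[[\hbar]]$;

*(ii)* the reduction modulo $\hbar$ is the algebraic de Rham complex of $G$;

*(iii)* the first order calculus is right-covariant under the maximal torus.

&nbsp;

**3.** In this section and in the next one $\mathfrak g$ is of type $A_n$, $C_n$ or $D_n$. There is a basis $\varepsilon_1,\dots,\varepsilon_n$ of $\mathfrak h^*$ such that $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$ and

$$\alpha_n=\varepsilon_n\quad(A_n),\qquad \alpha_n=2\varepsilon_n\quad(C_n),\qquad\alpha_n=\varepsilon_{n-1}+\varepsilon_n\quad(D_n).\tag{7}$$

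This basis is not orthogonal in type $A$. In all cases $2\varepsilon_i\in Q$.

Removing the last node we get a Levi subalgebra $\mathfrak l\simeq\mathfrak{gl}_n$. Let $\mathcal U_L$ be the Hopf subalgebra generated by the $K_\mu$ and by $E_i,F_i$ with $i<n$. Let $W$ be the $n$-dimensional representation of $\mathfrak l$ with weights $\varepsilon_i$. By (7), $\alpha_n$ is the lowest weight of $W$, $S^2W$ or $\wedge^2W$ respectively. If $m$ is the dimension of this module, then $N=n^2+2m$. We define

$$
\begin{gathered}
\mathfrak u=\mathrm{ad}_{\mathcal U_L}(E_n),\qquad \bar{\mathfrak u}=\mathrm{ad}_{\mathcal U_L}(\bar E_n),\qquad \mathcal L=\mathrm{ad}_{\mathcal U_L}(K_{2\varepsilon_n}),\\
C=\Bbbk1+\mathfrak u+\mathcal L+\bar{\mathfrak u}.
\end{gathered}\tag{8}
$$

Products of subspaces will denote linear spans of products. We use two known results.

*(a)* [10,14,15]. The space $\mathfrak u$ is a simple $\mathcal U_L$-module of dimension $m$. The algebra $\mathcal N=\bigoplus_k\mathfrak u^k$ is a graded iterated Ore extension on $m$ generators of degree one. In particular it is Koszul, it has Hilbert series $(1-t)^{-m}$, and its quadratic dual $\mathcal N^!$ is Frobenius. The same holds for $\bar{\mathcal N}=\tau\mathcal N=\bigoplus_k\bar{\mathfrak u}^k$. The multiplication $\mathcal N\otimes\mathcal U_L\otimes\bar{\mathcal N}\to\mathcal U$ is bijective.

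*(b)* [16,3]. Let $W_\nu$ run over the simple constituents of the tensor powers of $W$, labelled by their lowest weights. The space $\mathcal L(\nu)=\mathrm{ad}_{\mathcal U_L}(K_{2\nu})$ has dimension $(\dim W_\nu)^2$, and the sum of these spaces is direct. The product $\mathcal L(\nu)\mathcal L(\nu')$ is the sum of the $\mathcal L(\nu'')$ such that $W_{\nu''}$ occurs in $W_\nu\otimes W_{\nu'}$.

By *(b)* and the Cauchy formula, the sum of the powers $\mathcal L^k$ is direct and has Hilbert series $(1-t)^{-n^2}$.

(9) **Lemma.** *The space $C$ is a right coideal of dimension $N+1$, stable under $\tau$ and under the adjoint action of $\mathcal U_L$. If $\mathcal M=\Bbbk1+\mathcal L+\mathcal L^2$, then*

$$\mathfrak u\mathcal L=\mathcal L\mathfrak u,\qquad \bar{\mathfrak u}\mathcal L=\mathcal L\bar{\mathfrak u},\qquad \mathfrak u\bar{\mathfrak u}+\mathcal M=\bar{\mathfrak u}\mathfrak u+\mathcal M .\tag{10}$$

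*Proof.* The span of $1,E_n,\bar E_n,K_{2\varepsilon_n}$ is a $\tau$-stable right coideal. By the first line of (2) the same is true of $C$. Its dimension is given by *(a)* and *(b)*. In the same way $\Delta\mathcal L\subset\mathcal L\otimes\mathcal U_L$, and the second line of (2) yields the first two equalities in (10).

The vectors $E_n$ and $\bar E_n$ are extremal vectors of opposite kinds in the simple modules $\mathfrak u$ and $\bar{\mathfrak u}$. Hence $E_n\otimes\bar E_n$ generates $\mathfrak u\otimes\bar{\mathfrak u}$, and $\bar E_n\otimes E_n$ generates $\bar{\mathfrak u}\otimes\mathfrak u$. Since $\alpha_n$ is the lowest weight of a constituent of $W$ or of $W\otimes W$, we have $K_n^2\in\mathcal M$ by *(b)*. Thus (1) gives $q_n^2E_n\bar E_n\equiv\bar E_nE_n$ modulo the submodule $\mathcal M$. Acting with $\mathcal U_L$ we obtain the last equality. ∎

(11) **Proposition.** *The graded algebra $A=\bigoplus_kC^k/C^{k-1}$ is Koszul, has Hilbert series $(1-t)^{-N}$, and has a Frobenius quadratic dual.*

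*Proof.* From (10) we get $\bar{\mathfrak u}^c\mathfrak u\subset\mathfrak u\bar{\mathfrak u}^c+\mathcal M\bar{\mathfrak u}^{c-1}$ by induction on $c$. A second induction gives
$$C^k=\bigoplus_{a+b+c\le k}\mathfrak u^a\mathcal L^b\bar{\mathfrak u}^c .$$
By *(a)* and *(b)* the sum is direct and each term is the tensor product of its three factors. This determines the Hilbert series.

The terms with $b\ge1$ span the ideal of $A$ generated by $\mathcal L$. The quotient $B$ is $\mathcal N\otimes\bar{\mathcal N}$ as a vector space, and $\mathfrak u\bar{\mathfrak u}=\bar{\mathfrak u}\mathfrak u$ in $B$. So $B$ is bigraded and is free on both sides over each factor.

We use the following consequence of the change of rings spectral sequence [17, Ch. 2, §5]. If a Koszul algebra is a quotient of a connected graded algebra $A'$ and has a linear free resolution as an $A'$-module, then $A'$ is Koszul. The quotient $\mathcal N=B\otimes_{\bar{\mathcal N}}\Bbbk$ of $B$ has such a resolution, induced from the Koszul complex of $\bar{\mathcal N}$. Therefore $B$ is Koszul and $\dim B^!=2^{2m}$.

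The mixed relations of $B$ form the graph of a bijection $\mathfrak u\otimes\bar{\mathfrak u}\to\bar{\mathfrak u}\otimes\mathfrak u$. Thus both multiplications $\mathcal N^!\otimes\bar{\mathcal N}^!\to B^!$ and $\bar{\mathcal N}^!\otimes\mathcal N^!\to B^!$ are onto, and they are bijective by dimension. An element killed on the left by all the generators must then have top degree in each factor. The socle of $B^!$ is therefore one dimensional, and $B^!$ is Frobenius.

We now pass from $B$ to $A$. As $\mathcal U_L$ is pointed, the comodule $\mathcal L$ has a basis $\ell_1,\dots,\ell_{n^2}$ with
$$\Delta\ell_k\in\ell_k\otimes K_{\mu_k}+\sum_{j<k}\ell_j\otimes\mathcal U_L .$$
For $Y\in C$, (2) gives $Y\ell_k\in\ell_k\,\mathrm{ad}_{K_{\mu_k}}(Y)+\sum_{j<k}\ell_jC$. Hence $\ell_k$ is a normal element of $A_{(k-1)}=A/(\ell_1,\dots,\ell_{k-1})$. The Hilbert series of $A_{(k-1)}$ is at most that of $A_{(k)}$ divided by $1-t$, with equality only if $\ell_k$ is not a zero divisor. Comparing the series of $A$ and of $B=A_{(n^2)}$, we see that equality holds at every step. Each $A_{(k)}$ then has a linear resolution of length one over $A_{(k-1)}$, and so $A$ is Koszul.

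Finally, a Koszul algebra $A'$ of finite global dimension has a Frobenius dual if and only if $\mathrm{Ext}_{A'}(\Bbbk,A')$ is one dimensional [18]. By the Rees lemma, the dimension of this space does not change when one divides by a homogeneous normal element of positive degree that is not a zero divisor. The property therefore passes from $B$ to $A$. ∎

&nbsp;

**4.** We can now describe the calculus defined by (8).

(12) **Theorem.** *Let $\mathfrak g$ be of type $A_n$, $C_n$ or $D_n$, let $q$ be different from a root of unity, and let $\Omega=\mathcal F\otimes\Lambda$ be the universal prolongation of the calculus defined by $C$.*

*(i) $\Omega$ is left-covariant, and right-covariant under the quantum Levi subgroup. For every $k$,*
$$\dim\Lambda^k=\binom{\dim G}{k},$$
*and the product $\Lambda^k\otimes\Lambda^{N-k}\to\Lambda^N$ is a perfect pairing.*

*(ii)* *For $q>0$, $\Omega$ is a $*$-calculus on the compact form.*

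*(iii) For $q=e^\hbar$, $\Omega$ is defined over $\mathbb C[[\hbar]]$ and gives a quantum de Rham complex of $G$.*

*(iv) For transcendental $q$ the cohomology of $\Omega$ is that of $\Lambda$, and its Betti numbers are those of $G$.*

*Proof.* *(i)* The covariance follows from Lemma (9). The component of degree one of $A$ is $C/\Bbbk1\simeq T$. The kernel of $T\otimes T\to C^2/C$ is the space $\mathcal R$ of (4), because $\epsilon$ vanishes on $T^2$. Being Koszul, $A$ is quadratic, and so $\Lambda=A^!$. By Proposition (11) this algebra is Frobenius with Hilbert series $(1+t)^N$.

*(ii)* The compact involution is the antilinear extension of $\tau$. The space $C$ is defined over $\mathbb R$ and is $\tau$-stable.

*(iii)* Take $\Bbbk=\mathbb C((\hbar))$ and put $T_\hbar=T\cap\mathcal U_\hbar$. Its reduction modulo $\hbar$ is a subspace of $U(\mathfrak g)$ of dimension at most $N$, stable under $\mathrm{ad}\,\mathfrak l$. It contains the limits of $E_n$, $\bar E_n$ and $(K_{2\varepsilon_n}-1)/\hbar$. The first two generate the two nilradicals. The third one generates $\mathfrak l$, since it has a nonzero component in the centre and, for $n>1$, in $\mathfrak{sl}_n$.

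Hence $T_\hbar$ has a basis $\chi_i$ that reduces to a basis of $\mathfrak g$. It follows that $f_{ij}\in\mathcal U_\hbar$ and $f_{ij}\equiv\delta_{ij}$ modulo $\hbar$.

The module $\mathcal R_\hbar=\mathcal R\cap(T_\hbar\otimes T_\hbar)$ is a direct summand of rank $\binom N2$. Its reduction consists of tensors of $\mathfrak g\otimes\mathfrak g$ whose product lies in $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem it is the space of antisymmetric tensors. The quadratic algebra $\Lambda_\hbar$ defined by the annihilator of $\mathcal R_\hbar$ therefore reduces to the exterior algebra of $\mathfrak g^*$. Over $\mathbb C((\hbar))$ it becomes $\Lambda$, which has the same dimensions by *(i)*. So $\Lambda_\hbar$ is free.

By (3) and (5), $\mathcal F_\hbar\otimes\Lambda_\hbar$ is a differential subalgebra of $\Omega$. Modulo $\hbar$ these formulas become the classical ones.

*(iv)* Let $V_\lambda$ be the simple modules. By the Peter–Weyl decomposition, $\Omega$ is the direct sum, with multiplicities $\dim V_\lambda$, of the complexes $V_\lambda\otimes\Lambda$ with
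$$d(v\otimes\eta)=\chi_iv\otimes\omega_i\eta+v\otimes d\eta .$$
These are finite dimensional and defined over $\mathbb Q(q)$. We may thus compute their Betti numbers for $q=e^\hbar$.

By (5), the same formula defines a complex $V\otimes\Lambda_\hbar$ for every $\mathcal U_\hbar$-module $V$. It equals $\mathrm{Hom}_{\mathcal U_\hbar}(\mathcal P_\bullet,V)$, where $\mathcal P_k=\mathcal U_\hbar\otimes(\Lambda^k_\hbar)^*$. The complex $\mathcal P_\bullet$ is $\hbar$-adically complete and torsion free, and it reduces to the Chevalley–Eilenberg resolution. It is therefore a free resolution of the trivial module.

Now $\mathcal U_\hbar\simeq U(\mathfrak g)[[\hbar]]$ as an augmented algebra, by an isomorphism that is the identity modulo $\hbar$ [19]. The cohomology of $V_\lambda\otimes\Lambda_\hbar$ is then $H^*(\mathfrak g,V_\lambda)[[\hbar]]$. It vanishes for $\lambda\neq0$ and has the Betti numbers of $G$ for $\lambda=0$. ∎

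&nbsp;

**5.** Let $\mathfrak g$ be again semisimple, and suppose that a quantum de Rham complex is given. The bracket of the dual Lie bialgebra $\mathfrak a=\mathfrak g^*$ is read from (1). We have $\mathfrak a=\mathfrak h^*\oplus\mathfrak a_+\oplus\mathfrak a_-$, where $\mathfrak a_\pm$ is spanned by the vectors $\xi_{\pm\gamma}$, $\gamma>0$, dual to the root vectors. The subalgebras $\mathfrak a_+$ and $\mathfrak a_-$ commute. Each is isomorphic to a maximal nilpotent subalgebra of $\mathfrak g$, with its grading by the roots.

We put $\xi_i=\xi_{\alpha_i}$, and we grade $U(\mathfrak a)$ by $Q$ with $\deg\xi_{\pm\gamma}=\pm\gamma$ and $\deg\mathfrak h^*=0$. The cobracket $\delta$ is the transpose of the bracket of $\mathfrak g$. With a suitable normalization of the root vectors, for $\mu\in\mathfrak h^*$ and $\gamma>0$,

$$
\begin{gathered}
[\xi_{\pm\gamma},\mu]=(\mu,\gamma)\,\xi_{\pm\gamma},\qquad \delta\mu=\sum_{\beta>0}(\mu,\beta)\,\xi_\beta\wedge\xi_{-\beta},\\
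\delta\xi_i=\alpha_i\wedge\xi_i+\sum_{\beta>0}n_{i\beta}\,\xi_{\alpha_i+\beta}\wedge\xi_{-\beta}.
\end{gathered}\tag{13}
$$

Here $x\wedge y=x\otimes y-y\otimes x$, and the constants $n_{i\beta}$ will not matter.

The cobracket extends to $U(\mathfrak a)$ by $\delta(uv)=\delta(u)\Delta(v)+\Delta(u)\delta(v)$. The algebra $U(\mathfrak a)^*$ of functions on the formal dual group then has the Poisson bracket $\{f,g\}(u)=(f\otimes g)(\delta u)$. We write $(\partial_\xi f)(u)=f(u\xi)$, and we shorten $\partial_{\xi_\gamma},\partial_{\xi_i}$ to $\partial_\gamma,\partial_i$.

The next lemma is the form that we need of the semiclassical conditions of [5,11,12].

(14) **Lemma.** *There is a $Q$-graded subspace $\mathcal C\subset U(\mathfrak a)^*$, containing $1$ and stable under all the $\partial_\xi$, such that the restriction $\mathcal C\to(\mathbb C\oplus\mathfrak a)^*$ is bijective and $\{\mathcal C,\mathcal C\}\subset\mathcal C^2$.*

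*Proof.* Choose a basis $\omega_i$ of $\Lambda^1_\hbar$. It determines functionals $\chi_i,f_{ij}$ satisfying (3). Modulo $\hbar$ the $\chi_i$ form a basis of $\mathfrak g$ and $f_{ij}\equiv\delta_{ij}\epsilon$. Let $T_\hbar$ be the span of the $\chi_i$.

The products $\omega_i\omega_j$ with $i<j$ are a basis of $\Lambda_\hbar^2$, and the $\omega_i$ anticommute modulo $\hbar$. Taking the coefficient of $\omega_i\omega_j$ in (5) we find
$$\chi_i\chi_j-\chi_j\chi_i\in T_\hbar+\hbar\,T_\hbar^2 .$$

Let $\mathcal F^+=\ker\epsilon\subset\mathcal F_\hbar$. By the quantum duality principle [19,20], the algebra $\mathcal F^\vee=\sum_k\hbar^{-k}(\mathcal F^+)^k$ reduces modulo $\hbar$ to $U(\mathfrak a)$. The commutator of two functionals on $\mathcal F^\vee$, divided by $\hbar$, reduces to the Poisson bracket.

By (3), the values of $\chi_i$ on $(\mathcal F^+)^k$ are divisible by $\hbar^{k-1}$. Thus $\hbar\chi_i$ is a $\mathbb C[[\hbar]]$-valued functional on $\mathcal F^\vee$. Let $\mathcal C$ be spanned by 1 and by the reductions of the $\hbar\chi_i$. The latter restrict to a basis of $\mathfrak a^*$. Stability under $\partial_\xi$ follows from (3), the grading from Definition (6)*(iii)*, and the last property from the displayed relation. ∎

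For each root $\gamma$, the component of degree $\gamma$ of $\mathcal C$ is spanned by a function $x_\gamma$ with $x_\gamma(\xi_\gamma)=1$. This function vanishes on the components of $U(\mathfrak a)$ of degree different from $\gamma$. The only other degree occurring in $\mathcal C$ is zero.

The restrictions $\mu\mapsto f(e^\mu)$ of the elements $f\in\mathcal C$ form a finite dimensional space of formal series, stable under differentiation. They are therefore exponential polynomials. Let $\Sigma\subset\mathfrak h^*$ be the set of the exponents that occur. Each $e^{(\sigma,\mu)}$ with $\sigma\in\Sigma$ is itself such a restriction. Since a restriction is determined by its terms of order zero and one, *the set $\Sigma$ is affinely independent*.

Now let $\gamma>0$. The function $x_\gamma$ is an eigenvector of every $\partial_\mu$. We write the eigenvalue as $(a_\gamma+\gamma,\mu)$, and that of $x_{-\gamma}$ as $(b_\gamma+\gamma,\mu)$. By (13), for homogeneous $u,v\in U(\mathfrak a_+)$,

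$$x_\gamma(u\,\mu\,v)=(a_\gamma+\deg u,\mu)\;x_\gamma(uv).\tag{15}$$

The map $\tau$ induces an automorphism of $\mathfrak a$ that fixes $\mathfrak h^*$, exchanges $\mathfrak a_+$ with $\mathfrak a_-$ and changes the sign of $\delta$. It preserves the conditions of Lemma (14). Hence whatever we deduce from them for the $a_\gamma$ holds also for the $b_\gamma$.

(16) **Lemma.** *Let $\beta,\gamma$ be positive roots.*

*(i) $a_\gamma,b_\gamma\in\Sigma$ and $a_\gamma+b_\gamma+2\gamma\in\Sigma+\Sigma$.*

*(ii) If $\beta+\gamma$ is a root and $\partial_\gamma x_{\beta+\gamma}\ne0$, then $a_{\beta+\gamma}=a_\beta$.*

*(iii) If $\beta+\gamma$ is a root, then $a_{\beta+\gamma}\in\{a_\beta,a_\gamma\}$.*

*(iv) There is an $i$ such that $\partial_ix_\gamma\neq0$.*

*Proof.* By (15) we have $(\partial_\gamma x_\gamma)(e^\mu)=e^{(a_\gamma,\mu)}$, so that $a_\gamma\in\Sigma$. Next,
$$\delta(e^\mu)=\int_0^1\Delta(e^{(1-s)\mu})\,\delta\mu\,\Delta(e^{s\mu})\,ds ,$$
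and (13) gives
$$\{x_\gamma,x_{-\gamma}\}(e^\mu)=(\mu,\gamma)\int_0^1e^{(a_\gamma+b_\gamma+2s\gamma,\mu)}ds=\tfrac12\big(e^{(a_\gamma+b_\gamma+2\gamma,\mu)}-e^{(a_\gamma+b_\gamma,\mu)}\big).$$
This bracket lies in $\mathcal C^2$, so its exponents lie in $\Sigma+\Sigma$. This proves *(i)*.

In *(ii)*, $\partial_\gamma x_{\beta+\gamma}$ is a nonzero multiple of $x_\beta$. It suffices to evaluate it on $\mu\,\xi_\beta$ and to use (15).

For *(iii)*, note that $x_{\beta+\gamma}([\xi_\beta,\xi_\gamma])\ne0$. One of $\partial_\gamma x_{\beta+\gamma}$ and $\partial_\beta x_{\beta+\gamma}$ is then nonzero, and *(ii)* applies. Statement *(iv)* holds because the $\xi_i$ generate $\mathfrak a_+$. ∎

For the diagram $B_3$ we need one more condition, which is a first order version of Rosso's quantum shuffle product [21]. For a word $w=i_1\cdots i_k$ we write $f(w)=f(\xi_{i_1}\cdots\xi_{i_k})$. If $f\in\mathcal C$ and $f(w)\ne0$, then the degree of every nonempty initial segment of $w$ is a root. For $I\subset\{1,\dots,k\}$ let $w_I$ and $w_{I^c}$ be the two complementary subwords, and put
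$$e(I)=\sum_{s\in I,\ t\notin I}\mathrm{sgn}(t-s)\,(\alpha_{i_s},\alpha_{i_t}).$$

(17) **Lemma.** *Let $\theta$ be the highest root of a connected subdiagram $J$. Let $f$ and $g$ be obtained from $x_\theta$ by applying operators $\partial_i$, and let their degrees be positive roots $\beta$ and $\gamma$. Suppose that $\beta+\gamma$ is not a root and has no other decomposition as a sum of two positive roots. Then there is a constant $\kappa$ such that, for every word $w$ of degree $\beta+\gamma$,*
$$\sum_I\big(e(I)-\kappa\big)\,f(w_I)\,g(w_{I^c})=0 .$$

*Proof.* On $U(\mathfrak a_+)$, the elements of $\mathcal C$ of negative degree vanish and those of degree zero are multiples of 1. By the hypothesis on $\beta+\gamma$, the function $\{f,g\}\in\mathcal C^2$ agrees there with a multiple of $fg$. Moreover $(fg)(w)=\sum_If(w_I)g(w_{I^c})$.

Let us compute $\{f,g\}(w)$ from (13), applying $\delta$ to one letter and $\Delta$ to the others. The terms containing some $\xi_{-\rho}$, $\rho>0$, do not contribute. If $\rho$ is not supported on $J$ this follows from the grading. Otherwise $\theta+\rho$ is not a root, so that $\partial_{-\rho}x_\theta=0$, and we use that $\xi_{-\rho}$ commutes with $\mathfrak a_+$.

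We are left with the terms $\alpha_i\wedge\xi_i$. By (15) their sum is
$$\sum_I\big(e(I)+(a_\beta,\gamma)-(a_\gamma,\beta)\big)\,f(w_I)\,g(w_{I^c}),$$
and the statement follows. ∎

&nbsp;

**6.** We come to the classification. As usual $B_2$ is identified with $C_2$.

(18) **Theorem.** *The group $G$ has a quantum de Rham complex if and only if each of its simple factors is of type $A$, $C$ or $D$.*

*Proof.* The condition is sufficient by Theorem (12), taking graded tensor products over the simple factors. Any other Dynkin diagram contains $G_2$, $E_6$ or $B_3$. We suppose that a complex exists and exclude these three subdiagrams.

We regard the elements of $\Sigma$ as letters. By Lemma (16)*(i)*, for every positive root $\gamma$ we have $2\gamma=Z_\gamma-P_\gamma$, where $P_\gamma=a_\gamma+b_\gamma$ and $Z_\gamma$ are sums of two letters. Let $[\gamma]$ denote $Z_\gamma-P_\gamma$ as an element of the free abelian group on $\Sigma$. By affine independence, $\gamma\mapsto[\gamma]$ extends to an injective additive map on $Q$. We shall use the following elementary fact on sums of two letters:

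$$Z'+Z''=2Z,\ \ Z'\ne Z''\quad\Longrightarrow\quad Z=c+c',\ \ \{Z',Z''\}=\{2c,2c'\}\tag{19}$$

for some letters $c\neq c'$.

By Lemma (16)*(iv)*, from any $x_\gamma$ we can descend to a simple root by a sequence of operators $\partial_i$ with nonzero result. By *(ii)* the letter $a$ is constant along such a descent. We call the application of $\partial_i$ a *step $i$*.

*The diagram $G_2$.* Let $\alpha$ be the short simple root and $\beta$ the long one. Every descent from the highest root $\theta=3\alpha+2\beta$ passes through $3\alpha+\beta$, $2\alpha+\beta$ and $\alpha+\beta$. These four roots therefore have the same $P_\gamma=P$.

By (19), $Z_{\alpha+\beta}=2c$ and $Z_{2\alpha+\beta}=c+c'$. From $\theta=(\alpha+\beta)+(2\alpha+\beta)$ we get $Z_\theta+P=3c+c'$. Hence $P$ contains no letter other than $c$ and $c'$. Then $[\alpha+\beta]$ and $[2\alpha+\beta]$ are both multiples of $c-c'$, which contradicts injectivity.

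*The diagram $E_6$.* The nodes $1,3,4,5,6$ form a chain and the node 2 is attached to 4. We denote a root by its six coefficients. The roots of full support are
$$\theta=122321;\qquad 112321,\quad112221,\quad112211,\quad111221,\quad111211,\quad111111 .$$

We claim that they all have the same $P_\gamma=P$. Every descent from $\theta$ passes through $112321$ and $112221$. Up to the symmetry of the diagram, a descent from $112221$ begins with the steps $5,3$ or with the steps $5,6,3$. Since $\partial_3$ commutes with $\partial_5$ and $\partial_6$, in both cases
$$\partial_3\partial_5x_{112221}=\partial_5\partial_3x_{112221}\ne0 .$$
This accounts for $112211$, $111221$ and $111211$. In a descent from $111211$, only the steps 1 and 6 can precede the first step 4. They commute with it, so $\partial_4x_{111211}\ne0$. The claim is proved.

The six roots listed after $\theta$ form three pairs with the same sum $223432$. A sum of four letters splits into two pairs in three different ways only if the letters are distinct. Thus there are distinct letters $c_1,\dots,c_4$ such that the six roots can be labelled $\gamma_{ij}$, $1\le i<j\le4$, with $[\gamma_{ij}]=c_i+c_j-P$. Their differences span the lattice $Q'$ generated by $\alpha_3,\alpha_4,\alpha_5$. Hence $[Q']$ consists of all the integer combinations of the $c_i$ with zero sum of coefficients.

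The six vectors $\theta-\gamma_{ij}$ and the vector $\beta=223432-\theta=101111$ are positive roots, and
$$[\theta-\gamma_{ij}]=Z_\theta-c_i-c_j,\qquad[\beta]=c_1+c_2+c_3+c_4-P-Z_\theta .$$
Neither $\gamma_{ij}$ nor $\theta-\gamma_{ij}$ lies in $Q'$. So $P$ contains a letter $p$, and $Z_\theta$ a letter $z$, not among the $c_i$. The negative part of $[\beta]$ is contained in $P_\beta$, which has two letters. It follows that
$$P_\beta=p+z,\qquad P=p+c_k,\qquad Z_\theta=z+c_l$$
for some $k,l$.

Choose $i,j$ different from $k$ and $l$. Then $P_{\theta-\gamma_{ij}}=c_i+c_j$. The sum $\beta+(\theta-\gamma_{ij})$ is a root of full support. By Lemma (16)*(iii)*, the letter $c_k$ of $P$ must occur in $P_\beta$ or in $P_{\theta-\gamma_{ij}}$. It occurs in neither.

*The diagram $B_3$.* We rescale the scalar product so that $\alpha_1=v_1-v_2$, $\alpha_2=v_2-v_3$, $\alpha_3=v_3$, with orthonormal $v_i$. Starting from the highest root $\theta=v_1+v_2$, we put
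$$z=x_\theta,\qquad y=\partial_2z,\qquad x=\partial_1y .$$
The degrees of $y$ and $x$ are $v_1+v_3$ and $v_2+v_3$. We have $y\ne0$, since 2 is the only possible step from $\theta$.

We first prove that $x=0$. The only words on which $x$ can be nonzero are $233$ and $323$. Let $p=x(233)$ and $r=x(323)$.

Suppose $p\ne0$. Lemma (17) applies to $f=\partial_3^2x$ and $g=z$, of degrees $v_2-v_3$ and $v_1+v_2$. We have $f(2)=g(23312)=p$.

- For $w=223312$ the contributing sets are $I=\{1\}$ and $I=\{2\}$. Both have $f(w_I)g(w_{I^c})=p^2$, and $e(I)=1$ and $-3$ respectively. Hence $\kappa=-1$.
- For $w=233122$ they are $I=\{5\}$ and $I=\{6\}$, with the same product and with $e(I)=3$ and $-1$. Hence $\kappa=1$.

This contradiction shows that $p=0$.

Suppose now $r\ne0$. Lemma (17) applies to $f=x$ and $g=y$. Since $\xi_1$ and $\xi_3$ commute, $y(3231)=y(3213)=r$ and $y(2133)=p=0$.

- For $w=3322331$ there are eight contributing sets, each with product $r^2$. They take one position from each of the three double letters. Passing to the complement within the first six positions permutes these sets and reverses the contribution of those positions to $e(I)$. Only the last letter affects the mean, and $\kappa=(v_2+v_3,\alpha_1)=-1$.
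- For $w=3213323$ the contributing sets are $I=\{4,6,7\}$ and $I=\{5,6,7\}$, each with product $r^2$. Here $e(I)=1$ and $-1$, so that $\kappa=0$.

This is again a contradiction, and therefore $\partial_1y=0$.

As $\partial_1$ commutes with $\partial_3$, also $\partial_1\partial_3y=\partial_1\partial_3^2y=0$. The descent from $\theta$ is then forced to be
$$v_1+v_2,\quad v_1+v_3,\quad v_1,\quad v_1-v_3,\quad v_1-v_2 .$$
These five roots have the same letter $a$ and, by symmetry, the same letter $b$. Consequently
$$Z_{v_1+v_2}+Z_{v_1-v_2}=2Z_{v_1}=Z_{v_1+v_3}+Z_{v_1-v_3}.$$
By (19) the two pairs $\{Z_{v_1\pm v_2}\}$ and $\{Z_{v_1\pm v_3}\}$ coincide, which contradicts injectivity. ∎

&nbsp;

**7.** The smallest new case is $Sp_q(4)$. Here $\alpha_2=2\varepsilon_2$ is the long root, so that $K_{2\varepsilon_2}=K_2$. Formula (8) gives the following ten vector fields:

$$
\begin{gathered}
\chi_1=E_2,\qquad \chi_2=E_2E_1-q^2E_1E_2,\qquad \chi_3=\chi_2E_1-E_1\chi_2,\\
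\chi_4=\tau\chi_1,\qquad\chi_5=\tau\chi_2,\qquad\chi_6=\tau\chi_3,\qquad \chi_7=E_1K_2,\qquad \chi_8=\bar E_1K_2,\\
\chi_9=\frac{K_2-1}{q-q^{-1}},\qquad \chi_{10}=\frac{K_1^2K_2-1}{q-q^{-1}}+(1-q^{-2})\,\bar E_1E_1K_2 .
\end{gathered}
$$

By Theorem (12) they satisfy 45 quadratic-linear relations, and the algebra of invariant forms has dimension $2^{10}$. For transcendental $q$ the Poincaré polynomial of the de Rham cohomology is $(1+t^3)(1+t^7)$.

(20) **Remarks.**

*(i) (The three dimensional calculus.)* In type $A_1$, formula (8) gives the tangent space spanned by $E$, $KF$ and $K^2-1$. This is the calculus of [6].

*(ii) (Coboundaries.)* The cocycle (3) is a coboundary when $\chi_i=c_j(\delta_{ji}-f_{ji})$ for some constants $c_j$. For $\chi_i=E_n$ this would make $E_n$ a multiple of $1-K_n$. The calculi of Theorem (12) are therefore defined by nontrivial Hochschild classes, as the classical one is. The difference between Lie groups and quantum groups noticed in [2] does not occur for them.

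*(iii) (The degree of the obstruction.)* Lemma (14) uses only forms of degree at most two. Thus for $B_n$, $n\ge3$, and for the exceptional groups, even the truncation of the de Rham complex at the 2-forms has no deformation of the kind required in Definition (6).

*(iv) (The torus.)* Condition *(iii)* of Definition (6) is not automatic. For $\mathfrak{sl}_2$, the equitable generators of [22] can be taken as
$$x=K^{-1},\qquad y=K+(q-q^{-1})E,\qquad z=K-q(q-q^{-1})\bar E .$$
They satisfy $q^2xy-yx=q^2-1$ and its cyclic permutations. Together with 1 they span a right coideal that is not stable under the torus. Whether a complex without right covariance under the torus exists in one of the excluded types remains open.

&nbsp;
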